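\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{microtype,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prp}[theorem]{Property}
\newtheorem{question}[theorem]{Question}
\newcommand{\NP}{\textsf{NP}}

\title{Recognizing Outer $k$-Quasi-Planar Graphs is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is outer $k$-quasi-planar if it has a straight-line drawing with the vertices in convex position in which no $k$ edges pairwise cross. For $k=2$ these are the outerplanar graphs. For larger $k$, Capoyleas and Pach determined their maximum density [\emph{J. Combin. Theory B}, 1992], and Chaplick et al.\ expressed a restricted variant of the class in monadic second-order logic [\emph{GD} 2017], but the complexity of recognizing them remained open. We prove that recognition is \NP-complete for every fixed $k\geq 3$, even for graphs of pathwidth at most $k+4$. For $k=3$, it is \NP-complete even for planar graphs of treewidth at most $3$, and this bound on the treewidth is best possible.
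\end{abstract}

\section{Introduction}

When the vertices of a graph are placed on a circle and its edges are drawn as chords, the crossings depend only on the order of the vertices. A set of $j$ pairwise crossing chords is a \emph{$j$-twist}. A graph is \emph{outer $k$-quasi-planar} if some order has no $k$-twist, and its \emph{twist-number} is the smallest $t$ for which it is outer $(t+1)$-quasi-planar. Twists are the basic obstruction to book embeddings: the edges of a twist need distinct pages, and conversely an order with no $(t+1)$-twist needs only $O(t\log t)$ pages~\cite{Davies}. For this reason, bounds on the page-number are often proved through the twist-number, notably for directed acyclic graphs (DAGs), where the order has to be topological~\cite{JMU}.

The extremal structure of these graphs is well understood. With $n\geq 2k-1$ vertices, they have at most $2(k-1)n-\binom{2k-1}{2}$ edges~\cite{CP}, and every maximal drawing attains this number~\cite{DKM,Nakamigawa}. Planar graphs embed in four pages~\cite{Yan89} and are therefore outer $5$-quasi-planar. Graphs of treewidth at most $2$ embed in two pages~\cite{RV} and are therefore outer $3$-quasi-planar, while some planar $3$-trees are not~\cite{CKLLW}.

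Much less is known about recognition. The case $k=2$ is outerplanarity testing. Chaplick, Kryven, Liotta, L\"offler, and Wolff~\cite{CKLLW} showed that the \emph{closed} variant, in which vertices that are consecutive on the circle must be adjacent, can be expressed in monadic second-order logic; hence it can be decided in linear time on graphs of bounded treewidth. Angelini et al.~\cite{ADDFP} proved that avoiding three pairwise crossing edges is \NP-complete for bipartite graphs whose two sides must lie on two parallel lines. The neighboring classes have been classified. Graphs with a convex drawing in which every edge has at most $k$ crossings can be recognized in polynomial time for every fixed $k$~\cite{KOW}. Recognizing graphs with page-number $2$ is \NP-complete~\cite{Wig82}, but takes linear time when the treewidth is bounded~\cite{BE}. For DAGs, Bekos et al.~\cite{BDFGMR} proved that recognizing page-number $2$ is \NP-complete, which had been conjectured in 1999. To the best of our knowledge, the following question has not been answered for any fixed $k\geq 3$.

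\begin{question}\label{q:main}
What is the complexity of deciding whether a graph is outer $k$-quasi-planar?
\end{question}

\noindent\textbf{Our contribution.} We answer Question~\ref{q:main} for all $k$. In Section~\ref{sec:general}, we prove that the problem is \NP-complete for every fixed $k\geq 3$, even for graphs of treewidth at most $k+2$ and pathwidth at most $k+4$. Thus, unless $\textsf{P}=\NP$, the algorithms for the closed variant and for two pages have no counterpart here. In Section~\ref{sec:planar}, we prove that for $k=3$ the problem is \NP-complete even for subgraphs of planar $3$-trees, and we deduce the analogous result for DAGs. Section~\ref{sec:prelim} provides the tools that the two proofs share, and Section~\ref{sec:conclusions} lists open problems.

Part of our proof resembles the double ladder of Bekos et al.~\cite{BDFGMR}. Its three rails may not form a twist, so each rung appears in the order opposite to the previous one. The ladder therefore carries one bit along the spine, and anchor vertices attached to it test this bit. Our ladder carries a whole permutation, and our anchors are paths that measure distances in that permutation. Their rhombi reappear in Section~\ref{sec:planar}. The arguments of~\cite{BDFGMR} also use the directions of the edges and the planar embedding that two pages provide. We have neither, and we obtain the necessary rigidity by attaching many copies of a graph to a few common vertices, as is done in the lower bounds for the page-number of planar graphs~\cite{BKKPRU,Yan20}. Two more ideas have precedents: reversing every other level is the way in which leveled planar graphs are embedded in two pages~\cite{HLR}, and {\sc Bandwidth} was used in~\cite{KOW} to prove hardness when the number of crossings per edge is part of the input.

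\section{Preliminaries}\label{sec:prelim}

Throughout the paper, $t=k-1\geq 2$. A \emph{layout} of a graph is a linear order $\prec$ of its vertices. An edge \emph{covers} the vertices that lie strictly between its endpoints. Two edges \emph{cross} if their four endpoints are distinct and alternate. Hence, edges $\alpha_1\beta_1,\dots,\alpha_j\beta_j$ with
\[
\alpha_1\prec\dots\prec\alpha_j\prec\beta_1\prec\dots\prec\beta_j
\]
form a $j$-twist, and every twist can be written in this way. A layout is \emph{valid} if it has no $(t+1)$-twist, so a graph is outer $k$-quasi-planar if and only if it has a valid layout. Validity is preserved by cyclic shifts and by reversal. For fixed $k$ it can be checked in polynomial time, so all the problems that we consider belong to \NP.

In a $(t+1)$-twist, each edge covers one endpoint of each of the other $t$ edges. This gives the following.

\begin{prp}\label{prp:short}
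An edge that covers at most $t-1$ vertices belongs to no $(t+1)$-twist.
\end{prp}

Both reductions construct a connected graph $F$, together with $t$ additional vertices called \emph{poles} and some \emph{pole edges}, each joining a pole to a vertex of $F$. We denote the whole graph by $F^+$. A vertex of $F$ that is adjacent to all the poles is a \emph{mark}; there will always be at least one. A layout of $F^+$ is \emph{standard} if the poles precede all the vertices of $F$. Let $N=|V(F)|$, and let $G(F)$ consist of $t(2tN+1)$ copies of $F^+$ that share the poles and are otherwise disjoint.

\begin{prp}\label{prp:copies}
The graph $G(F)$ has a valid layout if and only if $F^+$ has a valid standard layout.
\end{prp}
\begin{proof}
Given a valid standard layout of $F^+$, place the poles first and then the copies of $F$ one after the other, each in the given order. A twist has at most $t$ pole edges, so a $(t+1)$-twist would contain an edge of some copy of $F$. Every edge crossing that edge has an endpoint in the same copy. The twist would thus lie in one copy of $F^+$, which is impossible.

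Conversely, consider a valid layout of $G(F)$ on a circle. The poles divide the circle into $t$ open arcs. Select one mark in each copy. Some arc $\Gamma$ contains at least $2tN+1$ selected marks, so one of them, say $r$, has at least $tN$ marks on each side within $\Gamma$.

Any $t$ marks in $\Gamma$, from any copies, form a convex $2t$-gon with the poles. Its $t$ main diagonals are pole edges and pairwise cross. Consequently,
\begin{center}
$(*)$\quad no edge has exactly $t$ corners of such a polygon strictly on each of its sides.
\end{center}
Let $xy$ be an edge of a copy of $F$ such that $x$ lies in $\Gamma$ and has at least $t$ marks on each side within $\Gamma$. Suppose that $y\notin\Gamma$. If one side of the chord $xy$ contains $i$ poles, choose $t-i$ marks of $\Gamma$ on that side and $i$ marks of $\Gamma$ on the other side. This contradicts $(*)$, so $y\in\Gamma$. Again by $(*)$, at most $t-1$ marks lie between $x$ and $y$ in $\Gamma$.

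By induction on $d\leq N-1$, every vertex at distance $d$ from $r$ in its copy of $F$ lies in $\Gamma$ and has at least $t(N-d)$ marks on each side within $\Gamma$. Since $F$ is connected, the whole copy lies in $\Gamma$. Together with the poles, it gives a valid standard layout of $F^+$.
\end{proof}

From now on we work with a single copy of $F^+$, and we only count the marks of that copy.

\begin{prp}\label{prp:marks}
In a valid standard layout, no edge of $F$ covers $t$ marks, and no $t-1$ marks are all covered by both of two crossing edges of $F$.
\end{prp}
\begin{proof}
Take $t$ poles in the first case and $t-1$ poles in the second, and match them to the marks in left-to-right order. These pole edges extend the given edge, or the given two edges, to a $(t+1)$-twist.
\end{proof}

\section{\NP-completeness Proof for Every $k\geq 3$}\label{sec:general}

An instance of {\sc Bandwidth} consists of a graph $H$ and a positive integer $\beta$. It asks for an order of $V(H)$ in which the positions of any two adjacent vertices differ by at most $\beta$. The problem is \NP-complete even if $H$ is a tree obtained from a path, its \emph{backbone}, by attaching pendant paths, its \emph{hairs}~\cite{Monien}. Let $H$ be such a tree, with $n\geq 2$ vertices and with edges $e_1,\dots,e_{n-1}$, and assume that $\beta\leq n$. Define
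\[
q=2n+t,\qquad \ell=\left\lfloor\frac{\beta q-1}{t-1}\right\rfloor,\qquad L=2\ell+n+2 .
\]
Then
\begin{equation}\label{eq:ell}
(\beta-1)q+2n\;\leq\;\ell(t-1)\;<\;\beta q .
\end{equation}
The poles are $p_1,\dots,p_t$. We call $p_2,\dots,p_{t-1}$ the \emph{inner poles}; there are none if $t=2$. The graph $F$ consists of a frame, a ladder that the frame stretches, and one anchor for each edge of $H$. In Properties~\ref{prp:frame}--\ref{prp:anchor}, we consider an arbitrary valid standard layout of $F^+$.

\paragraph{Frame gadget:} The vertices of the frame are exactly the marks of $F$. The frame contains $L$ disjoint \emph{walls} $W_1,\dots,W_L$, each of which is a path on $t-1$ vertices with a designated first and last endpoint. It also contains two vertices $s$ and $s'$, which we regard as one-vertex paths $W_0$ and $W_{L+1}$. For $i=1,\dots,L$, an edge called the \emph{bridge} of $W_i$ joins the last vertex of $W_{i-1}$ to the first vertex of $W_{i+1}$. Finally, $s$ is adjacent to all of $W_1$ and to $t$ further marks, its \emph{pendants}, and $s'$ is adjacent to all of $W_L$ and to $t$ pendants of its own.

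\begin{prp}\label{prp:frame}
Exactly $L(t-1)$ marks lie between $s$ and $s'$.
\end{prp}
\begin{proof}
The vertex $s$ is adjacent to $2t$ marks: its pendants, the vertices of $W_1$, and the first vertex of $W_2$. By Property~\ref{prp:marks}, these are the $t$ marks that immediately precede $s$ and the $t$ marks that immediately follow it. Together with $s$, they form a set $S$ of $2t+1$ consecutive marks. Define $S'$ from $s'$ in the same way. As $L\geq 4$, the sets $S$ and $S'$ are disjoint.

Any other mark $\mu$ belongs to a wall $W_i$ with $2\leq i\leq L-1$. Walking forward along $W_i,W_{i+2},\dots$ and the bridges that connect them, we reach $S'$ from $\mu$ by a path of marks that avoids $S$. No edge covers all of $S$, so $\mu$ and $S'$ are on the same side of $S$. Symmetrically, $\mu$ and $S$ are on the same side of $S'$. Thus $\mu$ lies between $S$ and $S'$. Of the $L(t-1)+2t+2$ marks, the only ones that do not lie between $s$ and $s'$ are therefore $s$, $s'$, and $t$ more marks from each of $S$ and $S'$.
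\end{proof}

By symmetry of the layout, we may assume that $s\prec s'$. Divide the marks between $s$ and $s'$, from left to right, into \emph{blocks} $A_1,\dots,A_L$ of $t-1$ marks each. The blocks need not coincide with the walls. \emph{Room $i$} is the open interval between the last mark of $A_i$ and the first mark of $A_{i+1}$.

\paragraph{Ladder gadget:} For each vertex $w$ of $H$ and each $j\in\{1,\dots,q\}$, the ladder has a \emph{rail} $R(w,j)$, which is a path with $L$ edges from $s$ to $s'$ whose inner vertices are new. The $q$ rails of $w$ form its \emph{bundle}. They share their first inner vertex, called the \emph{head} of the bundle. Apart from this, the rails are internally disjoint. For $i=1,\dots,L-1$, \emph{rung $i$} is the set of the $i$-th inner vertices of all the rails. Every vertex of every rung is adjacent to all the inner poles.

\begin{prp}\label{prp:ladder}
For $1\leq i\leq L-1$, rung $i$ lies in room $i$. For $2\leq i\leq L-2$, the order of the rails in rung $i+1$ is the reverse of their order in rung $i$. In rung $2$, the rails of each bundle are consecutive.
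\end{prp}
\begin{proof}
The $L$ edges of a rail together cover all the $L(t-1)$ marks between $s$ and $s'$, and each of them covers at most $t-1$. Hence the $i$-th edge covers precisely the marks of $A_i$, which proves the first claim.

By Property~\ref{prp:marks}, the $i$-th edges of two rails do not cross, which proves the second claim. For the third, let $r_1\prec r_2\prec r_3$ belong to rung $2$, with $r_1$ and $r_3$ adjacent to a head $h$ and $r_2$ adjacent to another head $h'$. Then $h'r_2$ crosses $hr_1$ if $h\prec h'$, and it crosses $hr_3$ otherwise, a contradiction.
\end{proof}

We number the rails $1,\dots,nq$ by their order in rung $2$ and call this the \emph{rail order}. From rung $2$ on, the rails appear in increasing order in the even rungs and in decreasing order in the odd ones.

\paragraph{Anchor gadget:} For $j=1,\dots,n-1$, let $e_j=ww'$. The \emph{anchor} of $e_j$ is a path with $\ell$ edges that joins the vertices of $R(w,j)$ and $R(w',j)$ in rung $\ell+1+j$. Its inner vertices are new and are adjacent to no pole.

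An anchor is free to leave the room of its endpoints. The next property shows that it gains nothing by doing so, because it meets the same rail order in every room that it can reach.

\begin{prp}\label{prp:anchor}
For each edge $e_j=ww'$ of $H$, at most $\ell(t-1)$ rails lie between $R(w,j)$ and $R(w',j)$ in the rail order.
\end{prp}
\begin{proof}
The anchor starts in room $\ell+1+j$, and each of its $\ell$ edges covers at most $t-1$ marks. Hence all its vertices follow the last mark of $A_2$ and precede the first mark of $A_{L-1}$.

For $2\leq i\leq L-2$, let \emph{zone $i$} be the open interval between the first mark of $A_i$ and the last mark of $A_{i+1}$. We assign \emph{heights} as follows. Rail $\rho$, and any endpoint of the anchor on it, has height $\rho-\frac12$. The height of an inner vertex $z$ of the anchor in zone $i$ is the number of vertices of rung $i$ that precede $z$ if $i$ is even, and the number of those that follow $z$ if $i$ is odd. This is well defined: if $z$ lies in zones $i$ and $i+1$, then it lies between rungs $i$ and $i+1$, and both definitions give $nq$ if $i$ is even and $0$ if $i$ is odd.

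An edge of the anchor \emph{passes} a rail if the height of the rail is strictly between the heights of the endpoints of the edge. The inner vertices of the anchor have integer heights, so every rail between $R(w,j)$ and $R(w',j)$ is passed by some edge. It suffices to show that an edge $zz'$ of the anchor, with $z\prec z'$, passes at most $t-1$ rails.

\begin{itemize}
\item Suppose that $zz'$ covers an entire block $A_i$. Then it covers no other mark, so $z$ is in room $i-1$ and $z'$ is in room $i$. Consider a rail that it passes, and let $r$ and $r'$ be the vertices of this rail in rungs $i-1$ and $i$. Heights are counted from opposite ends in the two rooms. Hence either $r\prec z$ and $r'\prec z'$, or $z\prec r$ and $z'\prec r'$. In both cases $rr'$ and $zz'$ cross and cover $A_i$, contrary to Property~\ref{prp:marks}. So $zz'$ passes no rail.

\item Suppose that $zz'$ covers no entire block. Let $A_i$ be the last block whose first mark precedes $z$. Then $z$ and $z'$ both lie in zone $i$, and $zz'$ passes exactly the rails whose vertex in rung $i$ it covers. Assume that it covers $t$ such vertices $r_1\prec\dots\prec r_t$. Let $r_t^-$ be the vertex of the rail of $r_t$ in rung $i-1$, and let $r_1^+$ be the vertex of the rail of $r_1$ in rung $i+1$. Then
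\[
r_t^-\prec z\prec r_1\prec r_2\prec\dots\prec r_{t-1}\prec r_t\prec z'\prec r_1^+ .
\]
Match the $t-2$ inner poles to $r_2,\dots,r_{t-1}$ in left-to-right order. These pole edges form a $(t+1)$-twist with $r_t^-r_t$, $zz'$, and $r_1r_1^+$, a contradiction.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{thm:general}
For every fixed $k\geq 3$, deciding whether a graph is outer $k$-quasi-planar is \NP-complete, even if the input has treewidth at most $k+2$ and pathwidth at most $k+4$.
\end{theorem}
\begin{proof}
The graph $G(F)$ can be constructed from $(H,\beta)$ in polynomial time. By Property~\ref{prp:copies}, it suffices to show that $F^+$ has a valid standard layout if and only if $H$ has bandwidth at most $\beta$, and to bound the widths of $G(F)$.

Suppose first that a valid standard layout exists. By Property~\ref{prp:ladder}, the rail order induces an order of the bundles, and thus of $V(H)$. If the positions of the endpoints of $e_j=ww'$ differ by $d$, then at least $(d-1)q$ rails lie between $R(w,j)$ and $R(w',j)$. By Property~\ref{prp:anchor} and~\eqref{eq:ell}, we have $(d-1)q<\beta q$, that is, $d\leq\beta$.

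Suppose next that $V(H)$ has an order of bandwidth at most $\beta$, and order the bundles accordingly. In the bundle of $w$, put first the rails $R(w,j)$ such that $e_j$ joins $w$ to an earlier vertex, and put last those such that $e_j$ joins $w$ to a later vertex. For each edge $e_j=ww'$, at most $(\beta-1)q+2n\leq\ell(t-1)$ rails then lie between $R(w,j)$ and $R(w',j)$. Consider the order
\[
p_1,\dots,p_t,\ \text{pendants of }s,\ s,\ W_1,\ \text{rung }1,\ W_2,\ \dots,\ \text{rung }L-1,\ W_L,\ s',\ \text{pendants of }s'.
\]
Each wall is listed from its first to its last vertex. The even rungs follow the chosen order of the rails, and the odd rungs, including the heads, follow the reverse order. Insert the inner vertices of each anchor from left to right between its endpoints, so that each of its edges covers at most $t-1$ vertices. This is possible by the bound above and because distinct anchors use distinct rungs.

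We claim that this layout is valid. Say that the bridge of $W_i$ and the $i$-th edges of the rails are the edges \emph{over} $W_i$. Every other edge of $F$ covers at most $t-1$ vertices. By Property~\ref{prp:short}, a $(t+1)$-twist $T$ would consist of pole edges and edges over walls. Two edges over the same wall are nested or share an endpoint. If $j\geq i+2$, then an edge over $W_i$ ends no later than an edge over $W_j$ starts. So $T$ has at most two edges over walls. It has at least one, as there are only $t$ poles.

\begin{itemize}
\item If $T$ has two such edges, they are over consecutive walls $W_i$ and $W_{i+1}$. The vertices covered by both lie between $W_i$ and $W_{i+1}$, so they are adjacent to neither $p_1$ nor $p_t$. Hence $T$ has at most $t-2$ pole edges, and $|T|\leq t$.
\item If $T$ has just one, over $W_i$, then $T$ contains pole edges $p_1x_1,\dots,p_tx_t$, where $x_1\prec\dots\prec x_t$ are covered by that edge. The only neighbors of $p_1$ and $p_t$ are marks, so $x_1,x_t\in W_i$. But $W_i$ occupies only $t-1$ consecutive positions.
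\end{itemize}
Both cases are impossible, which proves the claim.

It remains to bound the widths. Each component of $F-\{s,s'\}$ is a path, except for one tree, which is a subdivision of $H$ with pendant paths attached; the heads are the vertices of $H$. A tree has pathwidth at most $p+1$ if deleting some path from it leaves components of pathwidth at most $p$. Deleting first the subdivided backbone and then the subdivided hairs leaves only paths. Thus $F-\{s,s'\}$ is a forest of pathwidth at most $3$. Add $s$, $s'$, and the poles to every bag of a tree or path decomposition of this forest, and concatenate the decompositions of the copies. It follows that $G(F)$ has treewidth at most $t+3=k+2$ and pathwidth at most $t+5=k+4$.
\end{proof}

\section{\NP-completeness Proof for Planar Graphs}\label{sec:planar}

We now let $k=3$, so $t=2$. The graphs of Section~\ref{sec:general} are not planar in general. Here we keep a single rung, whose vertices can be permuted, and a single path, which is forced to traverse the rung with no slack. Rhombi on this path cut the rung into equal parts.

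We reduce from {\sc 3-Partition}. An instance consists of $3n$ integers with sum $M=nB$, each strictly between $B/4$ and $B/2$, where $B\geq 3$ is an integer. It asks whether the integers can be divided into $n$ groups, each with sum $B$. The problem is \NP-complete even if the integers are written in unary~\cite{GJ}.

Call the two poles $u$ and $v$. A vertex of $F$ is a \emph{$u$-vertex} if it is adjacent to $u$, and a \emph{$v$-vertex} if it is adjacent to $v$; a mark is both. Up to a cyclic shift and a reversal, a standard layout of $F^+$ is a layout in which $u$ is first and $v$ is last. All layouts in this section have the latter form. A valid one obeys two rules.

\begin{enumerate}
\item[(R1)] No edge of $F$ covers a $v$-vertex $y$ and a $u$-vertex $x$ with $y\prec x$. Such an edge would form a $3$-twist with $ux$ and $yv$. In particular, no edge of $F$ covers two marks.
\item[(R2)] No $u$-vertex or $v$-vertex is covered by both of two crossing edges of $F$. Its pole edge would form a $3$-twist with them.
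\end{enumerate}

In the gadgets below, a vertex is adjacent to a pole only if this is stated.

\paragraph{Lock gadget:} The lock contains a path $abcd$, whose vertices are the only marks of $F$, and six more vertices:
\begin{itemize}
\item a $u$-vertex $x$ and a $v$-vertex $x'$, each adjacent to $a$ and $b$;
\item a $u$-vertex $f$ and a $v$-vertex $y_0$, each adjacent to $b$ and $c$;
\item a $u$-vertex $f_b$ adjacent to $f$ and $b$, and a $u$-vertex $f_c$ adjacent to $f$ and $c$.
\end{itemize}
Its purpose is to push $y_0$ past $c$, which determines on which side of $c$ its other neighbors must lie.

\begin{prp}\label{prp:lock}
Every valid layout satisfies $a\prec b\prec f\prec c\prec y_0\prec d$. Moreover:
\begin{enumerate}[(i)]
\item every $u$-vertex adjacent to $c$, other than $d$, precedes $c$;
\item no edge of $F$ joins a vertex that precedes $c$, other than $b$, to a vertex that follows $y_0$;
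\item every $v$-vertex adjacent to $c$, other than $b$, $y_0$, and $d$, lies between $y_0$ and $d$.
\end{enumerate}
\end{prp}
\begin{proof}
We first order the marks. Let $m\prec m'$ be adjacent marks that have as common neighbors a $u$-vertex $g$ and a $v$-vertex $g'$, neither of which is a mark. Suppose that a mark $\mu$ lies between $m$ and $m'$. Then $g$ and $g'$ lie between $m$ and $m'$ as well, since no edge covers two marks. Rule (R1) for $mm'$ gives $g\prec\mu\prec g'$, and then $mg'$ and $gm'$ violate (R2). This shows that no mark lies between $a$ and $b$, or between $b$ and $c$. Since $cd$ cannot cover both $a$ and $b$, the marks appear in the order $a,b,c,d$ or $d,c,b,a$.

Denote the marks by $m_1\prec m_2\prec m_3\prec m_4$, so $\{m_2,m_3\}=\{b,c\}$. For $i\in\{2,3\}$, let $f_i$ be the one of $f_b$ and $f_c$ that is adjacent to $m_i$. At most one of $f,f_2,y_0$ follows $m_3$. Indeed, if two of them did, say $g\prec g'$, then $g'\prec m_4$ by (R1) for $m_2g'$, and the crossing edges $m_2g'$ and $m_3m_4$ would both cover $g$. Symmetrically, at most one of $f,f_3,y_0$ precedes $m_2$.

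We now locate $f$.
\begin{itemize}
\item Suppose that $f\prec m_2$. Then $m_2\prec f_3$, and $f_3\prec m_3$ because $ff_3$ does not cover two marks. So $fm_3$ covers $m_2\prec f_3$, violating (R1).
\item Suppose that $m_3\prec f$. Then $f_2$ and $y_0$ precede $m_3$, and $m_2\prec f_2$ because $f_2f$ does not cover two marks. If $m_2\prec y_0$, then $m_2f$ covers $y_0\prec m_3$. Otherwise $y_0m_3$ covers $m_2\prec f_2$. Both violate (R1).
\end{itemize}
Hence $m_2\prec f\prec m_3$. Neither $y_0$ nor $f_3$ precedes $m_2$, since its edge to $m_3$ would cover $m_2\prec f$.

Suppose that $y_0\prec m_3$. Then $f\prec y_0$ by (R1) for $m_2m_3$. Further, $f_3\prec m_3$, as otherwise $ff_3$ covers $y_0\prec m_3$. Therefore $f_3\prec y_0$, again by (R1) for $m_2m_3$. Write $\{f,f_3\}=\{g,g'\}$ with $g\prec g'$. The edges $m_2y_0$ and $gm_3$ cross and both cover $g'$, violating (R2). We conclude that $m_3\prec y_0$, and $y_0\prec m_4$ by (R1) for $m_2y_0$.

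The edges $m_2y_0$ and $m_3m_4$ cross, so by (R2) no $u$-vertex or $v$-vertex lies between $m_3$ and $y_0$. By (R1) for $m_3m_4$, no $u$-vertex lies between $y_0$ and $m_4$. No neighbor of $m_3$ in $F$ follows $m_4$, since its edge to $m_3$ would cover $y_0\prec m_4$. Hence every $u$-vertex adjacent to $m_3$, other than $m_4$, precedes $m_3$. Next, consider an edge of $F$ from a vertex $g\prec m_3$, with $g\neq m_2$, to a vertex that follows $y_0$. If $g\prec m_2$, the edge covers two marks. Otherwise it crosses $m_2y_0$, and both edges cover $m_3$. So no such edge exists.

If $(m_3,m_4)=(b,a)$, then the first of these two conclusions gives $x\prec m_3$, and the edge $xa$ contradicts the second. Thus $(m_1,m_2,m_3,m_4)=(a,b,c,d)$, and the claimed order, (i), and (ii) follow.

Finally, let $y$ be a vertex as in (iii). If $y\prec b$, then $yc$ covers $b\prec f$. If $b\prec y\prec c$, then $by_0$ covers $y\prec c$. Both violate (R1). We have already excluded $c\prec y\prec y_0$ and $d\prec y$.
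\end{proof}

\paragraph{Item gadget:} For each integer $\sigma$ of the instance, add a path on $\sigma$ new vertices, called an \emph{item}. Each of its vertices is a $v$-vertex and is adjacent to $c$. There are $M$ item vertices in total.

\paragraph{Ruler gadget:} Add a path $z_0z_1\dots z_{M+2}$, where $z_{M+2}=d$ and the other vertices are new. Each $z_j$ is adjacent to $c$, and $z_0$ is a $u$-vertex. For each $j$ in
\[
J=\{iB+2: 1\leq i\leq n-1\},
\]
add a vertex $z_j'$ that is adjacent only to $z_{j-1}$ and $z_{j+1}$. The cycle $z_{j-1}z_jz_{j+1}z_j'$ is a \emph{rhombus}.

This completes the construction of $F$. Given a layout, we denote the item vertices by $y_1\prec\dots\prec y_M$.

\begin{prp}\label{prp:ruler}
In a valid layout, every edge of an item has the form $y_iy_{i+1}$, where $i$ is not a multiple of $B$.
\end{prp}
\begin{proof}
By Property~\ref{prp:lock}, we have $z_0\prec c\prec y_0\prec y_1\prec\dots\prec y_M\prec d$. To the right of $c$, rule (R1) also holds with $c$ in place of $u$:
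\begin{enumerate}
\item[(R3)] No edge of $F$ whose endpoints both follow $c$ covers a $v$-vertex and a later neighbor of $c$.
\end{enumerate}
In particular, such an edge covers at most one of $y_0,\dots,y_M$.

Let $h(z)$ be the number of vertices among $y_0,\dots,y_M$ that precede $z$. If $z_j\prec c$, then $h(z_{j+1})=0$ by Property~\ref{prp:lock}(ii); in particular, $h(z_1)=0$. If $c\prec z_j$, then $h(z_{j+1})\leq h(z_j)+1$ by (R3). As $h(z_{M+2})=M+1$, it follows that $h(z_j)=j-1$ for all $j\geq 1$. Thus $y_i\prec z_{i+2}\prec y_{i+1}$ for $0\leq i<M$. The same argument, applied to the path that uses $z_j'$ instead of $z_j$, gives $h(z_j')=j-1$ for $j\in J$.

An item edge $y_iy_{i'}$ with $i'\geq i+2$ would cover $y_{i+1}\prec z_{i+3}$, violating (R3). So every item edge has the form $y_iy_{i+1}$. If $i$ is a multiple of $B$, then $j=i+2$ belongs to $J$. Write $\{z_j,z_j'\}=\{g,g'\}$ with $g\prec g'$. Then
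\[
z_{j-1}\prec y_i\prec g\prec g'\prec y_{i+1}\prec z_{j+1},
\]
so $z_{j-1}g'$, $y_iy_{i+1}$, and $gz_{j+1}$ form a $3$-twist, a contradiction.
\end{proof}

Recall that a \emph{planar $3$-tree} is obtained from a triangle by repeatedly inserting a vertex into a triangular face and joining it to the three corners. It is planar and has treewidth at most $3$.

\begin{prp}\label{prp:planar}
The graph $G(F)+uv$ is a subgraph of a planar $3$-tree.
\end{prp}
\begin{proof}
Start from the triangle $uva$ of the first copy of $F$. Insert $b$ into $uva$, then $c$ into $uvb$, and then $d$ into $uvc$. Insert the vertex $a$ of the next copy into $uvd$, and repeat for all the copies.

In each copy, insert $x$ into $uab$, $x'$ into $vab$, $f$ into $ubc$, $f_b$ into $ubf$, $f_c$ into $ucf$, and $y_0$ into $vbc$. List the item vertices item by item, each item in path order. Insert the first of them into $vcd$, and each of the others into a face formed by $v$, $c$, and its predecessor in the list.

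Finally, insert $z_0$ into $ucd$, and insert $z_1,\dots,z_{M+1}$ in turn, each $z_j$ into $z_{j-1}cd$. The exception is that, on reaching $j\in J$, we first insert $z_{j+1}$ into $z_{j-1}cd$, then $z_j$ into $z_{j-1}cz_{j+1}$, and then $z_j'$ into $z_{j-1}z_jz_{j+1}$, before continuing with $z_{j+2}$. Every edge of $G(F)$ is created in this process.
\end{proof}

\begin{theorem}\label{thm:planar}
Deciding whether a graph is outer $3$-quasi-planar is \NP-complete, even if the input is a planar graph of treewidth at most $3$.
\end{theorem}
\begin{proof}
The graph $G(F)$ can be constructed in polynomial time, and it is planar with treewidth at most $3$ by Property~\ref{prp:planar}. By Property~\ref{prp:copies}, it suffices to show that $F^+$ has a valid layout with $u$ first and $v$ last if and only if the instance of {\sc 3-Partition} has a solution.

If such a layout exists, then by Property~\ref{prp:ruler} each item is contained in one of the $n$ sets $\{y_{(i-1)B+1},\dots,y_{iB}\}$. These sets define a solution.

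Conversely, given a solution, list the item vertices as $y_1,\dots,y_M$, group by group and item by item, each item in path order. No item edge joins $y_{iB}$ to $y_{iB+1}$. Take the layout
\begin{equation}\label{eq:layout}
u,\ a,\ x,\ x',\ b,\ f_b,\ f,\ f_c,\ z_0,\ c,\ z_1,\ y_0,\ z_2,\ y_1,\ z_3,\ y_2,\ \dots,\ z_{M+1},\ y_M,\ d,\ v,
\end{equation}
and insert $z_j'$ immediately before $z_j$ for each $j\in J$. Suppose that there is a $3$-twist.

If each of its three edges is incident to one of $u$, $v$, and $c$, then the edge incident to $c$ is an edge of $F$ that covers a $v$-vertex and a later $u$-vertex. However, every edge of $F$ at $c$ lies between $b$ and $c$ or between $c$ and $d$. There is no $v$-vertex strictly between $b$ and $c$, and no $u$-vertex strictly between $c$ and $d$.

So the twist has an edge $e$ that is incident to none of $u$, $v$, and $c$. By Property~\ref{prp:short}, $e$ covers at least two vertices. This leaves four possibilities, and in each we show that no two of the edges crossing $e$ cross each other.
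\begin{itemize}
\item $e=ab$. It is crossed only by $ux$ and $x'v$, and $x\prec x'$.
\item $e=by_0$. It is crossed by edges from $u$ that end at or before $c$, by edges from $c$ that end at or after $z_2$, and by $z_1z_2$. No two of these cross.
\item $e=z_{j-1}z_j$ with $j\in J$. It covers $y_{j-2}$ and $z_j'$. It is crossed by $cy_{j-2}$, by $y_{j-2}v$, possibly by $y_{j-3}y_{j-2}$, and by $z_j'z_{j+1}$. The first three share an endpoint, and the last one lies strictly between $y_{j-2}$ and $v$.
\item $e=z_j'z_{j+1}$ with $j\in J$. It covers $z_j$ and $y_{j-1}$. It is crossed by $cz_j$ and $z_{j-1}z_j$, which share an endpoint, and by $cy_{j-1}$, $y_{j-1}v$, and possibly $y_{j-1}y_j$, which share an endpoint. Since $c\prec z_{j-1}\prec z_j\prec y_{j-1}$, no edge of the first group crosses an edge of the second.
\end{itemize}
Hence the layout is valid.
\end{proof}

Every graph of treewidth at most $2$ is outer $3$-quasi-planar~\cite{RV}, so the bound in Theorem~\ref{thm:planar} cannot be lowered.

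The same construction applies to DAGs. A DAG is \emph{$st$-planar} if it has a single source, a single sink, and a planar embedding with both on the outer face. For such graphs, page-number $2$ can be tested in polynomial time when the treewidth is bounded~\cite{Binucci}. The twist-number behaves differently.

\begin{corollary}\label{cor:dag}
Deciding whether a DAG has a topological order with no $3$-twist is \NP-complete, even if the input is an $st$-planar graph of treewidth at most $3$.
\end{corollary}
\begin{proof}
Fix a direction for each item path, and list the items in any order. Direct the edges of each copy of $F^+$ from left to right in layout~\eqref{eq:layout}, with the vertices $z_j'$ inserted as above. The resulting DAG does not depend on the order of the items. Its only source is $u$ and its only sink is $v$, so it is $st$-planar by Property~\ref{prp:planar}. If the instance of {\sc 3-Partition} has a solution, then placing the copies one after the other between $u$ and $v$, each as in the proof of Theorem~\ref{thm:planar}, gives a topological order with no $3$-twist. Otherwise every order of the vertices has a $3$-twist.
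\end{proof}

\section{Conclusions}\label{sec:conclusions}

We have shown that recognizing outer $k$-quasi-planar graphs is \NP-complete for every fixed $k\geq 3$, even when the pathwidth is bounded. For $k=3$, hardness holds for planar graphs of treewidth at most $3$, and for their directed counterparts.

For planar inputs, the problem is now known to be polynomial for $k=2$, \NP-complete for $k=3$, and trivial for $k\geq 5$. Our results leave open the complexity of recognizing the planar graphs that are outer $4$-quasi-planar. Also, both of our reductions use poles of large degree. Does the problem remain \NP-complete for graphs of bounded degree?

\end{document}
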